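\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\uu}{\mathbf u}
\newcommand{\ve}{\mathbf e}
\newcommand{\kk}{\mathbf k}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{On the converse of Spavieri's conundrum \\[6pt] or what the Sagnac delay tells about the fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\small
\noindent{\bf Abstract} In the linear Sagnac effect a photon traverses the whole proper length of the fiber, the so-called time gap is a jump of simultaneity, and the delay does not depend on the refractive index. We determine which motions of a closed fiber have these properties, exactly and in any causal space-time. Barring a resonance, the first holds if and only if the fiber is inextensible. For an inextensible fiber, the second holds at all indices if and only if the tangential acceleration vanishes. The main theorem is a converse to the universality of the Sagnac effect: an inextensible fiber with bounded tangential acceleration moves stationarily if and only if, at one single index, the derivatives of the delay with respect to emission time and index vanish at every event. Stationarity also follows if the delay is the same for all sufficiently slow signals. Explicit rings in Minkowski space-time show that the resonant exceptions occur.
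\normalsize

\tableofcontents

\section{Introduction}

Gianfranco Spavieri and his collaborators maintain that special relativity leaves a piece of fiber, and an interval of time, unaccounted for in the Linear Sagnac Effect (LSE) \cite{wang,sh}. Mamone-Capria \cite{mm} answered by proving that the photon covers the whole proper length of the fiber, and that the ``time gap'' is the jump of simultaneity familiar from the twin paradox. Lambare \cite{lam} reached the same conclusion. Both treat a fiber of index $1$ running at constant speed on two fixed pulleys. The cylindrical geometry behind this case had been studied by Wucknitz \cite{wu}.

For other motions two kinds of results are available. In the stationary case there is an exact formula for the delay \cite{am,fr}, and its independence of the speed of the signals is known as the {\sl universality} of the Sagnac effect \cite{rr}. In the non-stationary case, Ori and Avron \cite{oa} and Frauendiener \cite{fr} wrote down exact differential equations for the rays and evaluated the delay approximately. In particular, Ori and Avron showed that for a non-stretching fiber the delay is independent of the index to first order in $v/c$.

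All these works go from the motion to the signals. Here I go from the signals to the motion, with no approximation. The closest result in this direction that I know of is the characterization of irrotational Killing fields by radar experiments between all pairs of nearby clocks \cite[Proposition 4]{pe}. In the main theorem below, Theorem 3, rotation is allowed and no two clocks are ever compared: each clock only times the return of its own two signals.

\section{The conundrum reversed}

We put $c=1$. Let a fiber of index $n$ run with constant velocity $\beta$ along a fixed closed track of length $2\ell$. Its proper length is $L=2\gamma\ell$, where $\gamma=(1-\beta^2)^{-1/2}$. A clock-emitter-detector (a {\sl ced}, in the terminology of \cite{mm}) is attached to the fiber and sends a photon in each direction. The photons return after the proper times
\begin{equation}\label{belt}
T_\pm=(n\pm\beta)L .
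\end{equation}
The conundrum is that $T_-$ falls short of $nL$, the time needed to cover the length $L$ at the local speed $1/n$. The relativistic account of the experiment consists of three facts:
\begin{enumerate}
\item[(A)] the rest lengths of the elements traversed by a photon add up to the same number $L$, whatever the emission event;
\item[(B)] the gap $nL-T_-$ equals the jump produced by Einstein synchronization around the fiber;
\item[(C)] the delay $T_+-T_-$ depends neither on the emission time nor on $n$.
\end{enumerate}
We now let the fiber accelerate, bend and stretch, possibly in a gravitational field, and ask {\sl for which motions each of these facts remains true}. The answers are Theorems 1, 2 and 3.

\medskip\noindent
N.B. {\sl A return will always mean a completed lap. The position-dependent delays in \S4.3 of \cite{mm} refer instead to first encounters in a model where the two strands of the fiber are superposed.}

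\section{Basic concepts and notation on moving fibers}

\subsection{The fiber and the photons}

Let $(M,g)$ be a space-time without closed causal curves; timelike vectors have negative square. A {\sl closed fiber} is a smooth immersion
\[
X:\Sigma=\R\times(\R/S\mathbb Z)\to M,\qquad(\tau,s)\mapsto X(\tau,s),
\]
whose curves $s=\mathrm{const}$ are future timelike and parametrized by proper time. These are the worldlines of the material points, each of which carries a ced. The zeros of the clocks are set in an arbitrary smooth way. Subscripts $\tau$ and $s$ denote partial derivatives. Put
\[
b=g(X_\tau,X_s),\qquad \uu=\partial_\tau,\qquad \ve=\partial_s+b\,\partial_\tau .
\]
The vector $\ve$ is orthogonal to $\uu$, hence spacelike; let $R>0$ be its length. The induced metric is
\begin{equation}\label{metric}
R^2ds^2-\omega^2,\qquad \omega=d\tau-b\,ds .
\end{equation}
So $R\,ds$ and $\omega$ measure length and time in the local rest frame. We also have
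\begin{equation}\label{comm}
[\uu,\ve]=a\,\uu,\qquad a:=b_\tau=g(\nabla_\tau X_\tau,X_s).
\end{equation}
The last equality follows from $g(X_\tau,\nabla_\tau X_s)=\frac12\partial_s\,g(X_\tau,X_\tau)=0$.

By a photon of index $n\ge1$ we mean any signal that travels along the fiber with local speed $1/n$. Its worldline, or {\sl ray}, is an integral curve of $\kk_\pm=nR\,\uu\pm\ve$:
\begin{equation}\label{ray}
\frac{d\tau}{d\sigma}=nR\pm b,\qquad\frac{ds}{d\sigma}=\pm1 .
\end{equation}
This is the ray equation of \cite{oa}, written in proper time. It makes sense for all $n\ge0$, and for $n=0$ it gives the curves of Einstein simultaneity. We assume throughout that its solutions exist for all $\sigma\in\R$.

A {\sl lap} is a segment $0\le\sigma\le S$ of a ray. If it starts at $(\tau,s)$, we denote its endpoint by $(F_\pm(\tau,s;n),s)$. The functions $F_\pm$ are smooth, and in the variable $\tau$ they are increasing diffeomorphisms of $\R$. For $n\geq1$ causality gives $F_\pm>\tau$. The {\sl return times}, the {\sl Sagnac delay} and the {\sl total traversed fiber} are
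\[
T_\pm=F_\pm-\tau,\qquad D=T_+-T_-,\qquad \Lambda_\pm=\int_0^S R\,d\sigma ,
\]
where the integral is taken along the lap. The quantity called TTF in \cite{mm} is $\Lambda_-$.

For a function $f$ on $\Sigma$ we write $f[F_\pm]=f(F_\pm,s)$ for its value at reception; a plain $f$ is the value at emission. If the emission event slides along a ray, the reception event slides along the same ray. Hence
\begin{equation}\label{slide}
\kk_\pm F_\pm=nR[F_\pm]\pm b[F_\pm],\qquad \kk_\pm\Lambda_\pm=R[F_\pm]-R .
\end{equation}

\subsection{Three classes of motions}

The fiber is {\sl inextensible} (Born rigid) if $R_\tau=0$. In that case we always take $s$ to be proper length, so that $R=1$, $S=L$, and $a$ is the tangential proper acceleration. Differentiating the solutions of \eqref{ray} with respect to the initial time and to $n$, we get
\begin{equation}\label{JW}
\begin{split}
J_\pm&:=\partial_\tau F_\pm=\exp\Big(\pm\int_0^L a\Big),\\
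W_\pm&:=\partial_nF_\pm=\int_0^L\exp\Big(\pm\int_\sigma^L a\Big)d\sigma ,
\end{split}
\end{equation}
where $a$ is integrated along the lap. If $|a|\le K$, the solutions of \eqref{ray} automatically exist for all $\sigma$, and
\begin{equation}\label{bounds}
e^{-KL}\le J_\pm\le e^{KL},\qquad Le^{-KL}\le W_\pm\le Le^{KL}.
\end{equation}

The motion is {\sl stationary} if $N\uu$ is a Killing field of \eqref{metric} for some function $N>0$ on $\Sigma$. The Lie derivative of \eqref{metric} along $N\uu$ is $2NRR_\tau\,ds^2-2\omega\,(dN-Na\,ds)$. It vanishes exactly when $R_\tau=0$ and $dN=Na\,ds$. So stationarity means inextensibility together with
\begin{equation}\label{stat}
a=a(s),\qquad\oint a\,ds=0 ,
\end{equation}
and then $N=N(s)$ and $a=N'/N$. A rigid loop of any shape on a uniformly rotating table is an example. Writing $b=a(s)\tau+b_0(s)$, equation \eqref{ray} becomes $d(\tau/N)/d\sigma=(n\pm b_0)/N$. This gives the classical formulas
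\begin{equation}\label{classical}
T_\pm=N(s)\oint\frac{n\pm b_0}{N}\,ds',\qquad D=2N(s)\oint\frac{b_0}{N}\,ds' .
\end{equation}

Finally, the motion is {\sl uniform} if it is inextensible and $a=0$. Then $b=b(s)$, and by resetting the zeros of the clocks we can make $b$ equal to a constant $\beta$. This is the geometry of the LSE. Indeed, if $\mathbf r$ is the track parametrized by arc length, the conveyor is
\[
X(\tau,s)=\big(\mathbf r(s/\gamma+\beta\gamma\tau),\ \gamma\tau\big),
\]
with time as the last coordinate. It has $R=1$, $b=\beta$ and $L=2\gamma\ell$, and \eqref{classical} reduces to \eqref{belt}.

\section{When is the traversed length always the same?}

Let two photons, emitted together in opposite directions, circulate indefinitely. We call the fiber {\sl resonant} at the index $n$ if, for some emission event and some positive integers $p,q$, they are at their ced together after $jq$ and $jp$ laps respectively, for every $j\ge1$. This forces the ratio of their lap counts to have a rational limit. When $T_+$ and $T_-$ are constant, resonance means that $T_+/T_-$ is rational.

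\begin{theorem}
If the fiber is inextensible, then $\Lambda_\pm=L$ for every emission event and every index. Conversely, the fiber is inextensible in each of the following cases:
\begin{enumerate}
\item[(i)] $\Lambda_+$ and $\Lambda_-$ are constant on $\Sigma$ at one index at which the fiber is not resonant;
\item[(ii)] $\Lambda_-$ is constant on $\Sigma$ at each index in some open interval.
\end{enumerate}
\end{theorem}

\begin{proof}
If $R=1$, then $\Lambda_\pm=\int_0^Ld\sigma=L$. For the converse, \eqref{slide} shows that a constant $\Lambda_\pm$ gives $R[F_\pm]=R$.

In case (i), the function $R(\cdot,s)$ is invariant under both maps $F_\pm(\cdot,s)$. If it were non-constant for some $s$, the fiber would be resonant by Lemma 1 of the Appendix.

In case (ii), differentiation in $n$ gives $R_\tau[F_-]\,\partial_nF_-=0$. Now $\partial_nF_-=w(S)$, where $w'=(nR_\tau-a)w+R$ along the lap and $w(0)=0$. Thus $\partial_nF_->0$. Since $F_-(\cdot,s)$ is onto, $R_\tau=0$.
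\end{proof}

The first, elementary, assertion contains the equality $\mathrm{TTF}=2\gamma\ell$ of \cite{mm,lam}. For their apparatus we also obtain its converse.

\begin{corollary}
Let a fiber fill, at all times, a closed track at rest in an inertial frame of Minkowski space-time, moving along it with an arbitrary velocity field. If (i) or (ii) holds, the velocity is constant in space and time.
\end{corollary}

\begin{proof}
The fiber is inextensible by Theorem 1. What remains is the usual obstruction to setting a closed body in Born rigid circulation. Let $z$ be arc length on the track and $\chi$ the rapidity, so that $\uu=\cosh\chi\,\partial_t+\sinh\chi\,\partial_z$ and $\ve=\sinh\chi\,\partial_t+\cosh\chi\,\partial_z$. Then $[\uu,\ve]=(\uu\chi)\uu-(\ve\chi)\ve$, and \eqref{comm} gives $\ve\chi=0$ and $\uu\chi=a$. Therefore $\ve a=-[\uu,\ve]\chi=-a^2$. The only solution of $a'=-a^2$ on the whole real line is $0$. So $a=0$ and $\chi$ is constant.
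\end{proof}

When no track is given, four numbers suffice.

\begin{corollary}
If at one index $\Lambda_\pm$ and $T_\pm$ are constant on $\Sigma$, and $T_+/T_-$ is irrational, then the motion is uniform.
\end{corollary}

\begin{proof}
By Theorem 1 we may take $R=1$. Inserting $F_\pm=\tau+T_\pm$ in \eqref{slide} gives $b(\tau+T_\pm,s)=b(\tau,s)$. A continuous function with two incommensurable periods is constant, so $a=0$.
\end{proof}

\section{When is the time gap a jump of simultaneity?}

Let the fiber be inextensible. The {\sl time gap} and the {\sl jump of simultaneity} at an event are
\[
\Gamma=nL-T_-,\qquad \delta=\tau-F_-(\tau,s;0).
\]
The second is the proper time by which a curve of simultaneity, followed once around the fiber, fails to close. In the LSE both equal $2\gamma\ell\beta$, the value found in \cite{mm}. In general, since $\partial_n\Gamma=L-W_-$,
\begin{equation}\label{gap}
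\Gamma=\delta+\int_0^n\big(L-W_-(\tau,s;n')\big)\,dn' .
\end{equation}
The integrand of $W_-$ in \eqref{JW} is the ratio of the proper times that elapse between two neighbouring rays at the receiving ced and at an intermediate one. So the last term of \eqref{gap} is due to differential aging among the fiber's own clocks. If $|a|\le K$, then $(1-e^{-KL})/K\le W_-\le(e^{KL}-1)/K$, whence
\[
|\Gamma-\delta|\le n\,\frac{e^{KL}-1-KL}{K}.
\]
The next theorem needs no bound on $a$.

\begin{theorem}
For an inextensible fiber the following are equivalent:
\begin{enumerate}
\item[(a)] the motion is uniform;
\item[(b)] $\Gamma=\delta$ on $\Sigma$ for every index;
\item[(c)] $\partial_n\Gamma=0$ on $\Sigma$ at one index.
\end{enumerate}
\end{theorem}

\begin{proof}
If $a=0$ then $W_-=L$, so (a) implies (b). Clearly (b) implies (c). Assume (c), that is, $W_-=L$. Along a complete counter-propagating ray put $m(\sigma)=\exp\int_0^\sigma a$. Applying \eqref{JW} to the lap that ends at $\sigma$, we find
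\[
L\,m(\sigma)=\int_{\sigma-L}^{\sigma}m(\sigma')\,d\sigma'\qquad\text{for all }\sigma\in\R .
\]
By Lemma 2 of the Appendix $m$ is constant, so $a=0$ on the ray. These rays cover $\Sigma$.
\end{proof}

\section{When is the Sagnac delay universal?}

We now use only the {\sl difference} of the return times.

\begin{theorem}
For an inextensible fiber with $|a|\le K<\infty$ the following are equivalent:
\begin{enumerate}
\item[(a)] the motion is stationary;
\item[(b)] at one index $n\geq1$, $\partial_\tau D=\partial_nD=0$ on $\Sigma$;
\item[(c)] there is $n_0\ge1$ such that, at each event of $\Sigma$, $D$ has the same value for all $n\ge n_0$.
\end{enumerate}
\end{theorem}

The constant $K$ need not be small. In (b) and (c) the delay may vary from one ced to another, and in (c) it may a priori vary in time. By \eqref{classical}, (a) implies (b) and (c). We prove the two converses in turn.

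\subsection{One index: (b) implies (a)}

The plan is to find a quantity that never decreases along a material worldline, and to show that its past and future limits agree.

\medskip\noindent{\sl Step 1: local equations.} By hypothesis $J_+=J_-=:J$ and $W_+=W_-$. So the function
\begin{equation}\label{Z}
Z:=\frac{W_\pm}{J_\pm}=\int_0^L m_\pm(\sigma)\,d\sigma,\qquad m_\pm(\sigma)=\exp\Big(\mp\int_0^\sigma a\Big),
\end{equation}
is the same for both directions. It lies between $Le^{-KL}$ and $Le^{KL}$. Sliding the emission event along either ray in \eqref{Z} and \eqref{JW}, we get
\begin{equation}\label{kZ}
\kk_\pm Z=J^{-1}-1\pm aZ,\qquad \kk_\pm\log J=\pm\big(a[F_\pm]-a\big).
\end{equation}
Since $\kk_++\kk_-=2n\uu$ and $\kk_+-\kk_-=2\ve$, it follows that
\begin{equation}\label{local}
nZ_\tau=J^{-1}-1,\qquad \ve Z=aZ,\qquad|\partial_\tau\log J|\le2K/n .
\end{equation}

\noindent{\sl Step 2: a closed form.} We have $d\omega=-a\,\omega\wedge ds$ and $dZ=Z_\tau\,\omega+(\ve Z)\,ds$. Hence
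\[
d(\omega/Z)=Z^{-2}(\ve Z-aZ)\,\omega\wedge ds=0 .
\]
Close each of the two laps from $(\tau,s)$ by going back along the worldline of the ced. The two loops wind around $\Sigma$ in opposite senses, so the integrals of $\omega/Z$ over them add up to zero. Since $\omega(\kk_\pm)=n$, this reads
\begin{equation}\label{loops}
\int_\tau^{F_+}\frac{d\tau'}{Z(\tau',s)}+\int_\tau^{F_-}\frac{d\tau'}{Z(\tau',s)}=n(I_++I_-),\qquad I_\pm:=\int_0^L\frac{d\sigma}{Z},
\end{equation}
where $I_\pm$ is computed along the corresponding lap. In particular the positive functions $T_\pm$ are bounded.

\medskip\noindent{\sl Step 3: a monotone quantity.} The function $Y=T_++T_-+2nZ$ is bounded, and by \eqref{local}
\begin{equation}\label{mono}
Y_\tau=2(J-1)+2(J^{-1}-1)=\frac{2(J-1)^2}{J}\ \ge0 .
\end{equation}
So on each worldline $Y$ has a past limit $Y_p(s)$ and a future limit $Y_f(s)\ge Y_p(s)$, and $\int_\R(J-1)^2d\tau<\infty$. By \eqref{bounds} and \eqref{local}, $(J-1)^2$ is Lipschitz in $\tau$. An integrable Lipschitz function tends to zero at infinity. Thus, on every worldline,
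\begin{equation}\label{lim}
J\to1\quad\text{and}\quad Z_\tau\to0\qquad\text{as }|\tau|\to\infty .
\end{equation}

\noindent{\sl Step 4: $I_\pm\to1$.} Write $Z(\sigma)$ for the values of $Z$ along a lap. By \eqref{kZ},
\[
\frac{d}{d\sigma}\log\big(m_\pm Z\big)=\frac{J^{-1}-1}{Z}.
\]
Put $\varepsilon_\pm=\int_0^L|J^{-1}-1|Z^{-1}d\sigma$. Then $1/Z(\sigma)$ differs from $m_\pm(\sigma)/Z(0)$ by a factor between $e^{-\varepsilon_\pm}$ and $e^{\varepsilon_\pm}$. By \eqref{Z}, $m_\pm/Z(0)$ has integral $1$, so $|\log I_\pm|\le\varepsilon_\pm$.

Fix the emitting ced. For each $\sigma$, the time coordinate of the point $\sigma$ of the lap is an increasing diffeomorphism of $\R$ as a function of the emission time $\tau$. It therefore tends to $+\infty$ or $-\infty$ together with $\tau$. By \eqref{lim} and bounded convergence, $\varepsilon_\pm\to0$. Hence $I_\pm\to1$ as $|\tau|\to\infty$.

\medskip\noindent{\sl Step 5: the two limits agree.} Since the $T_\pm$ are bounded and $Z_\tau\to0$, the left side of \eqref{loops} is $(T_++T_-)/Z+o(1)$. By Step 4, $T_++T_--2nZ\to0$, that is, $Y-4nZ\to0$. So on every worldline $Z$ tends to $Y_p/4n$ in the past and to $Y_f/4n$ in the future. Passing to both limits in the definition of $I_+$, again by bounded convergence, we obtain
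\[
\oint\frac{4n\,ds}{Y_p(s)}=1=\oint\frac{4n\,ds}{Y_f(s)} .
\]
As $Y_p\le Y_f$, the two limits coincide for almost every $s$. By \eqref{mono}, $J=1$ on almost every worldline, hence everywhere by continuity. Now \eqref{local} gives $Z=Z(s)$ and $a=Z'/Z$, which implies \eqref{stat}. \qed

\medskip
The proof also identifies the Killing field in terms of measured quantities: it is $(\partial_nT_\pm)\,\uu$.

\subsection{Slow signals: (c) implies (a)}

\noindent{\sl Step 1: an exact identity.} Write $x=F_-$ and $y=F_+=x+D$. Equation \eqref{slide} becomes
\begin{equation}\label{exy}
\ve y=b[y]+n(1-J_+),\qquad \ve x=b[x]-n(1-J_-).
\end{equation}
Subtracting, and using $J_+-J_-=D_\tau$, we find
\begin{equation}\label{B}
2J_\pm=2\pm D_\tau+\frac Bn,\qquad B:=b[y]-b[x]-\ve D .
\end{equation}
Next apply $\uu$ to both equations \eqref{exy}, use $\uu\ve=\ve\uu+a\uu$, add the results and multiply by $n$. This gives
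\[
\ve B+a(2n+B)=n\big(a[y]J_++a[x]J_-\big)-n^2D_{\tau\tau}.
\]
On the other hand, with $h:=b_s+ab$, the definition of $B$ and \eqref{exy} give
\[
\ve B=h[y]-h[x]+n\,a[y](1-J_+)+n\,a[x](1-J_-)-\ve\ve D .
\]
Eliminating $\ve B$, and then $J_\pm$ by \eqref{B}, we arrive at
\begin{equation}\label{key}
\begin{split}
n^2D_{\tau\tau}+2n\big(a-a[x]\big)={}&n(1+D_\tau)\big(a[y]-a[x]\big)-\big(h[y]-h[x]\big)\\
&+\ve\ve D+B\big(a[x]+a[y]-a\big).
\end{split}
\end{equation}
This identity holds for every inextensible fiber and every index.

\medskip\noindent{\sl Step 2: averaging over the reception time.} Assume (c) and fix $\tau$. For $n\geq n_0$, $D$ and its derivatives are then bounded functions of $s$ alone. Also $|B|\le K|D|+|\ve D|$ is bounded uniformly in $n$ and $s$.

By \eqref{bounds} there is $\xi_0>0$ such that, for all $s$ and all $\xi\ge\xi_0$, the equation $F_-(\tau,s;n)=\xi$ has a unique solution $n=\nu(\xi,s)\ge n_0$. For some constant $C$ it satisfies
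\[
C^{-1}\xi\le\nu\le C\xi,\qquad 0<\partial_\xi\nu\le C .
\]
Put $n=\nu(\xi,s)$ in \eqref{key}, so that $x=\xi$ and $y=\xi+D$. Integrate over $\xi_0\le\xi\le\Xi$ and over an arbitrary interval $s_1\le s\le s_2$. I claim that the right side contributes $O(\Xi)$ as $\Xi\to\infty$.

The second line of \eqref{key} is bounded. The difference $a[y]-a[x]$ is the $\xi$-derivative of the bounded function $b(\xi+D,s)-b(\xi,s)$, so the first term contributes $O(\Xi)$ after an integration by parts. The $\xi$-integral of $h[y]-h[x]$ is $\int_\Xi^{\Xi+D}h\,d\xi+O(1)$. Since $|b(\xi,s)|\le|b(0,s)|+K|\xi|$, the part $ab$ of $h$ contributes $O(\Xi)$. So does the part $b_s$, because
\[
\int_{s_1}^{s_2}\!\!\int_\Xi^{\Xi+D}b_s\,d\xi\,ds=\Big[\int_\Xi^{\Xi+D}b\,d\xi\Big]_{s_1}^{s_2}-\int_{s_1}^{s_2}D_s\,b(\Xi+D,s)\,ds .
\]
This proves the claim, and therefore
\begin{equation}\label{avg}
\int_{s_1}^{s_2}\!\!\int_{\xi_0}^{\Xi}\Big\{\nu^2D_{\tau\tau}(\tau,s)+2\nu\big(a(\tau,s)-a(\xi,s)\big)\Big\}\,d\xi\,ds=O(\Xi).
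\end{equation}

\noindent{\sl Step 3: comparison of growth rates.} Suppose $D_{\tau\tau}(\tau,\cdot)$ had no zero on some interval $[s_1,s_2]$. Then the first term in \eqref{avg} would grow like $\Xi^3$, while the second is $O(\Xi^2)$. Hence $D_{\tau\tau}=0$ on $\Sigma$.

Now take two emission times $\tau_1,\tau_2$, with the corresponding $\nu_1,\nu_2$ and a common $\xi_0$. By \eqref{bounds}, $|\nu_1-\nu_2|\le e^{2KL}|\tau_1-\tau_2|/L$. Subtracting the two instances of \eqref{avg} thus gives
\[
\int_{s_1}^{s_2}\big(a(\tau_1,s)-a(\tau_2,s)\big)\Big(\int_{\xi_0}^\Xi\nu_1\,d\xi\Big)ds=O(\Xi).
\]
The inner integral grows like $\Xi^2$, uniformly in $s$, and the interval $[s_1,s_2]$ is arbitrary. So $a(\tau_1,s)=a(\tau_2,s)$, that is, $a=a(s)$.

Finally, \eqref{JW} and \eqref{B} give $2\cosh\oint a\,ds=J_++J_-=2+B/n$. Letting $n\to\infty$, we get $\oint a\,ds=0$. This is \eqref{stat}. \qed

\begin{corollary}
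Under the assumptions of Theorem 3, let $b$ be real analytic. If at each event $D$ is constant on some open interval of indices, the motion is stationary.
\end{corollary}

\begin{proof}
The solutions of \eqref{ray} depend analytically on $n$, so (c) holds.
\end{proof}

\noindent
N.B. {\sl An interferometer compares two photons that are received together, and reads the difference of their emission times \cite{oa}. Reversing the time orientation shows that Theorem 3 and Corollary 3 also hold for this delay, regarded as a function of the reception event.}

\section{Resonant rings}

The exceptions allowed above already occur in Minkowski space-time. Let $R(\tau)$ and $b(\tau)$ be smooth functions with $|b|<R$, and put $\kappa=2\pi/S$. Define $r,\varphi,t$ as functions of $\tau$ by
\[
r=\frac{\sqrt{R^2-b^2}}{\kappa},\qquad\varphi'=\frac{b}{\kappa r^2},\qquad t'=\sqrt{1+r'^2+r^2\varphi'^2},
\]
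and consider the circular ring
\[
X(\tau,s)=\big(r\cos(\varphi+\kappa s),\ r\sin(\varphi+\kappa s),\ 0,\ t\big).
\]
Then $g(X_\tau,X_\tau)=-1$, $g(X_\tau,X_s)=b$ and $g(X_s,X_s)=R^2-b^2$. So the ring has the metric \eqref{metric} with the prescribed $R$ and $b$. In both examples below we fix $n\geq1$ and $L>0$, and take $S=L$.

\subsection{A stretching ring that imitates the conveyor}

Let $|\beta|<1$ be such that $(n+\beta)/(n-\beta)=p/q$ with positive integers $p,q$, and put $P=(n+\beta)L/p=(n-\beta)L/q$. Choose a smooth, positive, non-constant function $\rho$ with period $P$ and mean value $1$. Set
\[
\tau=\int_0^\eta\rho(\eta')\,d\eta',\qquad R=\rho(\eta),\qquad b=\beta\rho(\eta).
\]
Equation \eqref{ray} becomes $d\eta/d\sigma=n\pm\beta$. Thus a lap lasts exactly $p$ or $q$ periods of $\rho$, and at every emission event
\[
\Lambda_\pm=L,\qquad T_\pm=(n\pm\beta)L .
\]
These are the four numbers of the conveyor, although the ring stretches. So non-resonance cannot be omitted from Theorem 1(i). Together with Corollary 2 we obtain an exact dichotomy: {\sl the lengths and return times of the LSE at a given index imply uniform motion if and only if $\beta/n$ is irrational.}

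\subsection{An inextensible ring with a gap and no delay}

Let $0<\epsilon<1$, $P=L\sqrt{n^2-\epsilon^2}$, $R=1$ and $b=\epsilon\sin(2\pi\tau/P)$. This ring swings back and forth about its axis, its radius adjusting to the Lorentz contraction. Since
\[
\int_\tau^{\tau+P}\frac{d\tau'}{n\pm b(\tau')}=\frac{P}{\sqrt{n^2-\epsilon^2}}=L ,
\]
we have $T_+=T_-=P$ at every event. So $D$ vanishes identically at this index, although $a$ is bounded and the motion is not stationary. The condition $\partial_nD=0$ therefore cannot be omitted from Theorem 3(b).

Moreover, the circle $\tau=0$ is a closed curve of simultaneity. On it $\delta=0$, whereas $\Gamma=(n-\sqrt{n^2-\epsilon^2})L>0$. {\sl There can be a time gap at an event where there is no jump of simultaneity.}

\section{Conclusion}

The facts (A), (B) and (C) hold together for the conveyor, but they characterize three different classes of motions. Apart from resonance, (A) characterizes the inextensible ones. Among these, (B) at all indices characterizes the uniform ones. Among those with bounded tangential acceleration, (C) characterizes the stationary ones, and it is enough to test it to first order at a single index.

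In particular, the explanation of the time gap in \cite{mm,lam} is complete for uniform motion, and in general needs the second term of \eqref{gap}. Likewise the index independence found in \cite{oa} at first order becomes exact, under the hypotheses of Theorem 3, only for stationary motion.

The hypotheses of the three theorems involve all emission events on the fiber, and their conclusions concern the induced metric, which is all that guided signals can probe. I do not know whether $\partial_\tau D=0$ can be omitted from Theorem 3(b), or whether Corollary 3 holds without analyticity.

\section{Appendix - Two lemmas on the real line}

\begin{lemma}
Let $f_+,f_-$ be increasing homeomorphisms of $\R$ with $f_\pm(\tau)>\tau$. Suppose that a non-constant continuous function $R$ satisfies $R\circ f_\pm=R$. Then there are $\tau_0\in\R$ and positive integers $p,q$ such that the iterates satisfy $f_+^{jq}(\tau_0)=f_-^{jp}(\tau_0)$ for all $j\ge1$.
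\end{lemma}

\begin{proof}
Choose $\tau'<\tau''$ with $r'=R(\tau')\ne r''=R(\tau'')$. Call a compact interval a {\sl crossing} if $R$ equals $r'$ at its left end, equals $r''$ at its right end, and lies strictly between these values in its interior. There is a crossing inside $[\tau',\tau'']$. Distinct crossings have disjoint interiors, so by uniform continuity a bounded interval meets only finitely many of them.

The maps $f_\pm$ permute the crossings and move each of them to the right. Hence the left ends of the crossings form an increasing sequence $(\tau_i)_{i\in\mathbb Z}$. An increasing bijection of $\mathbb Z$ is a translation, so $f_+(\tau_i)=\tau_{i+p}$ and $f_-(\tau_i)=\tau_{i+q}$ for some $p,q\ge1$. Both iterates in the statement equal $\tau_{jpq}$.
\end{proof}

The second lemma is a special case of the Choquet--Deny theory of convolution equations \cite{cd}. A direct proof is short.

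\begin{lemma}
A positive continuous function $m$ on $\R$ with $L\,m(\sigma)=\int_{\sigma-L}^\sigma m$ for all $\sigma$ is constant.
\end{lemma}

\begin{proof}
The function $Q(\sigma)=\int_{\sigma-L}^\sigma(\sigma'-\sigma+L)\,m(\sigma')\,d\sigma'$ has zero derivative, so it is a constant $Q$. By positivity, the integral of $m$ over any interval of length $L/2$ is at most $2Q/L$. Hence $m\le4Q/L^2$, and $m$ is a tempered distribution.

From $Lm'(\sigma)=m(\sigma)-m(\sigma-L)$ we see that its Fourier transform is supported on the real solutions of $ikL=1-e^{-ikL}$. The imaginary part of this equation is $kL=\sin kL$, which forces $k=0$. So $m$ is a bounded polynomial, that is, a constant.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{am} A. Ashtekar, A. Magnon, ``The Sagnac effect in general relativity'', {\sl J. Math. Phys.} {\bf 16} (1975), 341--344.
\bibitem{cd} G. Choquet, J. Deny, ``Sur l'\'equation de convolution $\mu=\mu*\sigma$'', {\sl C. R. Acad. Sci. Paris} {\bf 250} (1960), 799--801.
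\bibitem{fr} J. Frauendiener, ``Notes on the Sagnac effect in General Relativity'', arXiv:1808.07914 (2018).
\bibitem{lam} J. P. Lambare, ``On the concept of simultaneity in relativity'', arXiv:2603.18100 (2026).
\bibitem{mm} M. Mamone-Capria, ``On Spavieri's conundrum or the shadow of the twin paradox'', arXiv:2512.06382 (2025).
\bibitem{oa} A. Ori, J. E. Avron, ``A Generalized Sagnac-Wang-Fizeau formula'', arXiv:1601.01448 (2016).
\bibitem{pe} V. Perlick, ``On the radar method in general-relativistic spacetimes'', arXiv:0708.0170 (2007).
\bibitem{rr} G. Rizzi, M. L. Ruggiero, ``The relativistic Sagnac Effect: two derivations'', arXiv:gr-qc/0305084 (2003).
\bibitem{sh} G. Spavieri, E. G. Haug, ``Interpreting optical effects with relativistic transformations adopting one-way synchronization to conserve simultaneity and space--time continuity'', {\sl Open Physics} (2025), doi:10.1515/phys-2025-0127.
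\bibitem{wang} R. Wang, Y. Zheng, A. Yao, ``Generalized Sagnac Effect'', {\sl Phys. Rev. Lett.} {\bf 93} (2004), 143901.
\bibitem{wu} O. Wucknitz, ``Sagnac effect, twin paradox and space-time topology'', arXiv:gr-qc/0403111 (2004).
\end{thebibliography}

\end{document}
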